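# The stochastic reflection problem on an infinite dimensional convex set: a short proof by time delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Röckner, Zhu and Zhu proved that the Ornstein–Uhlenbeck equation with cylindrical noise, reflected in a regular convex subset $\Gamma$ of a Hilbert space, has a unique strong solution for almost every initial point. We give a short, self-contained proof, valid for every initial point in $\Gamma$. We penalize the equation path by path and compare each penalized path with a delayed copy of itself. One energy inequality then gives both the uniform convergence of the approximations and uniqueness.

*AMS subject classifications.* 60H15, 60J55, 34G25.

*Key words.* Stochastic reflection problem, Skorohod problem, penalization, strong solutions.

## 1. Introduction

Strong solutions of the stochastic differential inclusion
$$
dX(t)+\bigl(AX(t)+N_\Gamma(X(t))\bigr)\,dt\ni dW(t),\qquad X(0)=x,\tag{1.1}
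$$
on a regular convex subset $\Gamma$ of a Hilbert space $H$ were constructed by Röckner, Zhu and Zhu in [12], Theorem 5.12. In (1.1), $A$ is a strictly positive self-adjoint operator with trace class inverse, $W$ is a cylindrical Wiener process and $N_\Gamma$ is the normal cone. Their proof uses Gaussian surface measures to show that $I_\Gamma$ is a BV function. It then obtains a weak solution from a quasi-regular Dirichlet form and the Fukushima decomposition, and concludes by the Yamada–Watanabe theorem.

The purpose of this paper is to prove that theorem by elementary means (Theorem 4.5 below). We use only Picard iteration, the projection onto a convex set, Stieltjes integrals and Gaussian moments. No initial points have to be excluded, and a $C^1$ boundary is enough. We do not revisit the theory of BV functions in [12], or its results on nonsymmetric drifts and on sets with empty interior.

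Nualart and Pardoux [10] solved (1.1) on the cone of nonnegative functions in $L^2(0,1)$, by subtracting the stochastic convolution and penalizing the resulting deterministic problem. We start in the same way. For regular convex sets, Barbu, Da Prato and Tubaro studied the Kolmogorov operator in [1] and the reflected equation itself in [2], which is the closest work besides [12]. The full text of [2] was not available to us, so we make no step-by-step comparison with it. We claim no priority for the statement of Theorem 4.5 or for the pathwise approach.

The usual penalization argument (see [9] in finite dimensions) needs two estimates. The first is an $L^1$ bound on the penalty term. It comes from a ball inside $\Gamma$, as in [13], [5] and [11]. The second says that the distance from the penalized path to $\Gamma$ tends to zero *uniformly in time*. This is the delicate point, because the noise is not $H$-valued and $e^{-tA}$ need not preserve $\Gamma$. The papers [4] and [8] work with Itô's formula, for a ball and Hilbert–Schmidt noise. Răşcanu [11], Section 2.2, treats continuous $H$-valued inputs in three stages. He solves the problem for smooth inputs by the theory of maximal monotone operators, extends the solution map by a stability estimate, and then deduces that the penalized solutions converge.

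Our simplification concerns this second estimate. Since the path starts in $\Gamma$, delaying a penalized solution gives exactly the penalized solution for the delayed input. Comparing the two yields a modulus of continuity that does not depend on the penalization parameter, and the $L^1$ bound then forces uniform smallness of the distance. Thus we need no existence theory for smooth inputs, no compactness argument and no subsequences. The ingredients are classical. The comparison is a stability estimate of the kind used in [11], and time shifts are the standard way to obtain Lipschitz bounds for monotone evolution equations [3]. The Cauchy estimate and the passage to the limit follow the usual pattern, as in [4] and [8].

Section 2 contains the continuity of the free Ornstein–Uhlenbeck (OU) process and the energy inequality. In Section 3 we solve the deterministic reflection problem, the delay argument being Lemma 3.3. In Section 4 we deduce existence and uniqueness for (1.1).

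## 2. The free OU-process and an energy inequality

Throughout, $H$ is a real separable Hilbert space with inner product $\langle\cdot,\cdot\rangle$ and norm $|\cdot|$. Our assumption on $A$ is that of [12].

**Hypothesis 2.1.** *The operator $A$ is self-adjoint on $H$, $A\ge\delta$ for some $\delta>0$, and $\operatorname{Tr}A^{-1}<\infty$.*

Fix an orthonormal basis $\{e_j\}$ with $Ae_j=\alpha_je_j$, so that $\alpha_j\ge\delta$ and $\sum_j\alpha_j^{-1}<\infty$. Put $S(t):=e^{-tA}$, and let $P_N$ be the orthogonal projection onto the span of $e_1,\dots,e_N$. For $l\in D(A)$ we have $P_Nl\to l$ and $AP_Nl\to Al$.

Let $W$ be a cylindrical $\mathcal F_t$-Wiener process on $(\Omega,\mathcal F,\mathcal F_t,P)$, where as usual $\mathcal F_0$ contains the null sets. The coordinates $W_j:=\langle e_j,W\rangle$ are independent Brownian motions. Set
$$Z_j(t):=\int_0^te^{-\alpha_j(t-s)}\,dW_j(s).$$
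The next lemma is known (see [7], and [6] for the study of the squared norm). We prove it to keep the paper self-contained.

**Lemma 2.2.** *For $x\in H$, the process $Z_t:=S(t)x+\sum_jZ_j(t)e_j$ has a continuous adapted $H$-valued version. For every $l\in D(A)$,*
$$
\langle l,Z_t-x\rangle=\langle l,W_t\rangle-\int_0^t\langle Al,Z_s\rangle\,ds\qquad\forall t\ge0,\ P\text{-a.s.}\tag{2.1}
$$

*Proof.* Write $\|\cdot\|_p$ for the norm of $L^p(P)$ and $c$ for absolute constants. We have $EZ_j(t)^2\le1/(2\alpha_j)$ and, for $s<t$,
$$
E\bigl(Z_j(t)-Z_j(s)\bigr)^2\le(t-s)+\frac{(1-e^{-\alpha_j(t-s)})^2}{2\alpha_j}\le2(t-s).
$$
Since these variables are centered Gaussian,
$$
\|Z_j(t)^2-Z_j(s)^2\|_4\le\|Z_j(t)-Z_j(s)\|_8\,\|Z_j(t)+Z_j(s)\|_8\le c\sqrt{(t-s)/\alpha_j}.
$$
For a finite set $J$ of indices, put
$$\tau:=\sum_{j\in J}\alpha_j^{-1},\qquad G:=\sum_{j\in J}(Z_j^2-EZ_j^2).$$
Independent centered variables $\eta_j$ satisfy $E(\sum\eta_j)^4\le3(\sum\|\eta_j\|_4^2)^2$. Hence $\|G(t)-G(s)\|_4\le c\sqrt{\tau(t-s)}$.

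As $G$ is continuous and $G(0)=0$, we have $\sup_{[0,T]}|G|\le\sum_{m\ge0}\Delta_m$, where $\Delta_m$ is the largest absolute increment of $G$ over the $2^m$ dyadic subintervals of $[0,T]$. Moreover $\|\Delta_m\|_4\le c\,2^{m/4}\sqrt{\tau T2^{-m}}$. Summing over $m$ gives
$$
E\sup_{t\le T}\Bigl|\sum_{j\in J}Z_j(t)e_j\Bigr|^2\le\frac\tau2+c\sqrt{\tau T}.
$$
So the series converges in $L^2(\Omega;C([0,T];H))$ for every $T$.

For $l=e_j$, (2.1) is the scalar OU equation. For general $l$, apply it to $P_Nl$, let $N\to\infty$, and use that both sides are continuous in $t$. $\square$

The rest of this section and all of Section 3 are deterministic. Let $k:[0,T]\to H$ be continuous and of bounded variation, with $k(0)=0$. We write $V_k(t)$ for its variation on $[0,t]$. Recall that $V_k$ is continuous and that $dk=\nu_k\,dV_k$ for a Borel function $\nu_k$ with $|\nu_k|=1$ (polar decomposition).

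For $y\in C([0,T];H)$, the equation $dy+Ay\,dt+dk=0$ will mean
$$
\langle l,y(t)-y(0)\rangle+\int_0^t\langle Al,y\rangle\,ds+\langle l,k(t)\rangle=0\qquad\forall t\in[0,T],\ l\in D(A).\tag{2.2}
$$
Approximating $l$ by $P_Nl$ shows that it suffices to check this for all $l=e_j$. If $dk=f\,dt$, we also write $y'+Ay+f=0$.

The following computation is the one used for pathwise uniqueness in [12], Theorem 5.11. Here it will give existence as well.

**Lemma 2.3.** *If $dy+Ay\,dt+dk=0$, then*
$$
|y(t)|^2+2\delta\int_0^t|y|^2\,ds+2\int_0^t\langle y,dk\rangle\le|y(0)|^2\qquad\forall t\in[0,T].
$$

*Proof.* By (2.2), $y_j:=\langle e_j,y\rangle$ is continuous and of bounded variation. The chain rule gives
$$
y_j(t)^2+2\alpha_j\int_0^ty_j^2\,ds+2\int_0^ty_j\langle e_j,\nu_k\rangle\,dV_k=y_j(0)^2.
$$
Use $\alpha_j\ge\delta$, sum over $j\le N$, and let $N\to\infty$ by dominated convergence. $\square$

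## 3. The Skorohod problem on a convex set with nonempty interior

No regularity of the boundary is needed in this section.

**Hypothesis 3.1.** *The set $\Gamma\subset H$ is closed and convex, and contains a closed ball with center $a$ and radius $r>0$.*

The normal cone at $p\in\Gamma$ is
$$N_\Gamma(p):=\{\nu\in H:\langle\nu,p-w\rangle\ge0\ \ \forall w\in\Gamma\}.$$
Let $\Pi$ be the nearest point projection onto $\Gamma$, and put $\beta(p):=p-\Pi p$. Then $\beta$ is Lipschitz, $|\beta(p)|=\operatorname{dist}(p,\Gamma)$, and $\beta(p)\in N_\Gamma(\Pi p)$. The last property reads
$$
\langle\beta(p),p-w\rangle\ge|\beta(p)|^2\qquad\forall p\in H,\ w\in\Gamma.\tag{3.1}
$$
Taking $w=a+r\beta(p)/|\beta(p)|$ (when $\beta(p)\neq0$) and $w=\Pi q$, respectively, we obtain for all $p,q\in H$
$$
\langle\beta(p),p-a\rangle\ge r|\beta(p)|,\tag{3.2}
$$
$$
\langle\beta(p),p-q\rangle\ge|\beta(p)|^2-|\beta(p)|\,|\beta(q)|.\tag{3.3}
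$$
Adding (3.3) to the same inequality with $p$ and $q$ exchanged shows that $\beta$ is monotone, that is, $\langle\beta(p)-\beta(q),p-q\rangle\ge0$.

Fix a continuous path $z:[0,\infty)\to H$ with $z(0)\in\Gamma$. Since $\beta$ is Lipschitz, Picard iteration gives for each $n\in\mathbb N$ a unique continuous solution of
$$
y_n(t)=-n\int_0^tS(t-s)\beta\bigl(y_n(s)+z(s)\bigr)\,ds,\qquad t\ge0.\tag{3.4}
$$
Put $\xi_n:=y_n+z$ and $f_n:=n\beta(\xi_n)$. Taking coordinates in (3.4), we see that
$$
y_n'+Ay_n+f_n=0,\qquad y_n(0)=0.\tag{3.5}
$$
In the next two lemmas $T>0$ is fixed.

**Lemma 3.2.** $\displaystyle C:=\sup_n\int_0^T|f_n|\,ds<\infty.$

*Proof.* Since $D(A)$ is dense, there is a continuous piecewise linear path $\varphi$ with vertices in $D(A)$ such that $|z-a-\varphi|\le r/2$ on $[0,T]$. The function $\psi:=\varphi'+A\varphi$ is bounded, and $v:=y_n+\varphi$ satisfies $v'+Av+(f_n-\psi)=0$.

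Because $|v-(\xi_n-a)|\le r/2$, (3.2) gives $\langle v,f_n\rangle\ge\frac r2|f_n|$. By Lemma 2.3,
$$
r\int_0^T|f_n|\,ds\le|\varphi(0)|^2+2\int_0^T\bigl(\langle v,\psi\rangle-\delta|v|^2\bigr)\,ds\le|\varphi(0)|^2+\frac1{2\delta}\int_0^T|\psi|^2\,ds.
$$
The right-hand side does not depend on $n$. $\square$

We come to the main step.

**Lemma 3.3.** *The paths $\xi_n$ converge uniformly on $[0,T]$ to a continuous path $\xi$ with values in $\Gamma$.*

*Proof.* For $t<0$ set $z(t):=z(0)$ and $y_n(t):=0$. Since $z(0)\in\Gamma$, we then have $f_n(t)=n\beta(\xi_n(t))=0$ for $t<0$. Writing $u^h(t):=u(t-h)$ for $h>0$, it follows that the delayed pair $(y_n^h,f_n^h)$ also satisfies (3.5).

Let $\omega$ be the modulus of continuity of $z$ on $(-\infty,T]$. We apply Lemma 2.3 to
$$y_n-y_n^h=(\xi_n-\xi_n^h)-(z-z^h).$$
By monotonicity, $\langle\xi_n-\xi_n^h,f_n-f_n^h\rangle\ge0$. Hence, for $t\in[0,T]$,
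$$
|y_n(t)-y_n(t-h)|^2\le2\int_0^t\langle z-z^h,f_n-f_n^h\rangle\,ds\le4C\omega(h).
$$
Since $\omega$ is nondecreasing, we get for all $n$ and all $s\in[t-h,t]$
$$
|\xi_n(t)-\xi_n(s)|\le\theta(h):=\omega(h)+2\sqrt{C\omega(h)}.
$$
The distance to $\Gamma$ is $1$-Lipschitz, so $|\beta(\xi_n(t))|\le\theta(h)+|f_n(s)|/n$ for these $s$. Averaging over $s\in[t-h,t]$ yields
$$
\varepsilon_n:=\sup_{t\in[0,T]}|\beta(\xi_n(t))|\le\theta(h)+\frac C{nh}.
$$
The choice $h=n^{-1/2}$ shows that $\varepsilon_n\to0$.

Now apply Lemma 2.3 to $y_n-y_m=\xi_n-\xi_m$ and use (3.3):
$$
\begin{aligned}
|\xi_n(t)-\xi_m(t)|^2&\le-2\int_0^t\langle\xi_n-\xi_m,f_n-f_m\rangle\,ds\\
&\le2\int_0^t\bigl(|f_n|\,|\beta(\xi_m)|+|f_m|\,|\beta(\xi_n)|\bigr)\,ds\le2C(\varepsilon_n+\varepsilon_m).
\end{aligned}
$$
Thus $\xi_n$ converges uniformly. The limit lies in $\Gamma$ because $\varepsilon_n\to0$. $\square$

As $T$ was arbitrary, $\xi$ is defined on $[0,\infty)$. Put $y:=\xi-z$ and $k_n(t):=\int_0^tf_n\,ds$.

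**Theorem 3.4.** *Assume Hypotheses 2.1 and 3.1. For every $t\ge0$, $k_n(t)$ converges weakly to a limit $k(t)$. The path $k$ is continuous and locally of bounded variation, $y(0)=k(0)=0$, and*
$$
dy+Ay\,dt+dk=0,\qquad\nu_k(t)\in N_\Gamma(\xi(t))\quad\text{for }dV_k\text{-a.e. }t.\tag{3.6}
$$

*Proof.* We work on $[0,T]$. For $l\in D(A)$, (3.5) and Lemma 3.3 show that
$$
\langle l,k_n(t)\rangle=-\langle l,y_n(t)\rangle-\int_0^t\langle Al,y_n\rangle\,ds
$$
converges uniformly in $t$. Since $|k_n(t)|\le C$, the left-hand side converges uniformly for every $l\in H$. Hence the weak limit $k$ exists, is weakly continuous, and satisfies (2.2) together with $y$.

By weak lower semicontinuity of the norm, $V_k(T)\le C$. A path of bounded variation has one-sided limits in norm, and these agree with its weak limits. So $k$ is continuous.

Let $0\le t_1<t_2\le T$. We have $\int_{t_1}^{t_2}\langle v,dk_n\rangle\to\int_{t_1}^{t_2}\langle v,dk\rangle$ for every step function $v$. As all variations are bounded by $C$, this extends to continuous $v$ by uniform approximation. Using also that $\xi_n\to\xi$ uniformly, we get from (3.1), for every $w\in\Gamma$,
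$$
\int_{t_1}^{t_2}\langle\xi-w,\nu_k\rangle\,dV_k=\lim_{n\to\infty}\int_{t_1}^{t_2}\langle\xi_n-w,f_n\rangle\,ds\ge0.
$$
Since the interval is arbitrary, $\langle\xi-w,\nu_k\rangle\ge0$ holds $dV_k$-a.e. Letting $w$ run through a countable dense subset of $\Gamma$ gives (3.6). $\square$

## 4. Strong solutions on a regular convex set

### 4.1. Regular convex sets and their normals

**Hypothesis 4.1.** *$\Gamma=\{g\le1\}$ for a convex $C^1$ function $g:H\to\mathbb R$ with $g(0)=0$.*

This is weaker than Hypothesis 5.1 of [12], which in addition requires $g\in C^\infty$, bounds on $D^2g$ and an integrability condition involving $Dg$. It implies Hypothesis 3.1 with $a=0$.

**Lemma 4.2.** *Under Hypothesis 4.1, $\partial\Gamma=\{g=1\}$. If $p\in\Gamma\setminus\partial\Gamma$, then $N_\Gamma(p)=\{0\}$. If $p\in\partial\Gamma$, then $N_\Gamma(p)$ contains exactly one unit vector, namely $\mathbf n_\Gamma(p):=Dg(p)/|Dg(p)|$.*

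*Proof.* If $g(p)<1$, then $p$ is an interior point, so $N_\Gamma(p)=\{0\}$.

Let $g(p)=1$. Convexity gives $\langle Dg(p),p-w\rangle\ge1-g(w)$ for all $w$. Hence $Dg(p)\in N_\Gamma(p)$, and $w=0$ shows that $Dg(p)\ne0$. In particular $p\in\partial\Gamma$.

If $\nu\ne\mathbf n_\Gamma(p)$ is a unit vector, then $q:=\nu-\mathbf n_\Gamma(p)$ satisfies $\langle Dg(p),q\rangle<0<\langle\nu,q\rangle$. So $p+tq\in\Gamma$ for small $t>0$, and therefore $\nu\notin N_\Gamma(p)$. $\square$

### 4.2. Uniqueness and existence

We use the notion of solution in [12], Definition 5.6, with the normalization $L_0=0$ made explicit. The time interval may be $[0,T]$ or $[0,\infty)$.

**Definition 4.3.** A *solution* of (1.1) is a continuous $\mathcal F_t$-adapted process $(X,L)$ with values in $H\times\mathbb R$ such that:

(i) $P$-a.s., $X_t\in\Gamma$ for all $t$;

(ii) $P$-a.s., $L$ is nondecreasing, $L_0=0$ and $I_{\partial\Gamma}(X_s)\,dL_s=dL_s$;

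(iii) for every $l\in D(A)$, $P$-a.s. for all $t$,
$$
\langle l,X_t-x\rangle=\langle l,W_t\rangle-\int_0^t\langle l,\mathbf n_\Gamma(X_s)\rangle\,dL_s-\int_0^t\langle Al,X_s\rangle\,ds.\tag{4.1}
$$

Uniqueness is proved as in [12].

**Theorem 4.4.** *Under Hypotheses 2.1 and 4.1, any two solutions of (1.1) with the same $x$ and $W$ are indistinguishable.*

*Proof.* Let $(X^i,L^i)$, $i=1,2$, be solutions, and put $K^i_t:=\int_0^t\mathbf n_\Gamma(X_s^i)\,dL_s^i$. Subtract the two equations (4.1) for all $l=e_j$. Outside a single null set, $Y:=X^1-X^2$ satisfies
$$dY+AY\,dt+d(K^1-K^2)=0,\qquad Y_0=0.$$
By Lemmas 2.3 and 4.2,
$$
|Y_t|^2\le-2\int_0^t\langle X^1-X^2,\mathbf n_\Gamma(X^1)\rangle\,dL^1-2\int_0^t\langle X^2-X^1,\mathbf n_\Gamma(X^2)\rangle\,dL^2\le0.
$$
Hence $X^1=X^2$, and the equation then gives $K^1=K^2$. Since $L^i$ is the variation of $K^i$, also $L^1=L^2$. $\square$

Applying Theorem 3.4 to the paths of the free OU-process now gives the main result.

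**Theorem 4.5.** *Assume Hypotheses 2.1 and 4.1, and let $W$ be a cylindrical $\mathcal F_t$-Wiener process on any filtered probability space $(\Omega,\mathcal F,\mathcal F_t,P)$. For every $x\in\Gamma$, (1.1) has a pathwise unique solution $(X,L)$ on $[0,\infty)$. It is adapted to the completed filtration of $W$, and $P$-a.s. $X_0=x$ and $X_t\in\Gamma$ for all $t\ge0$.*

*Proof.* Let $Z$ be as in Lemma 2.2. Since $Z_0=x\in\Gamma$, Section 3 applies to each path $z=Z$. Define
$$X:=\xi,\qquad K:=k,\qquad L:=V_k.$$
These processes are continuous, $X_0=x$, and $X$ takes values in $\Gamma$.

By (3.6), $\nu_k(t)$ is a unit vector in $N_\Gamma(X_t)$ for $dL$-a.e. $t$. By Lemma 4.2, $X_t\in\partial\Gamma$ and $\nu_k(t)=\mathbf n_\Gamma(X_t)$ for these $t$. This proves (ii) and shows that $K_t=\int_0^t\mathbf n_\Gamma(X_s)\,dL_s$. Adding (2.1) to equation (2.2) for $y=X-Z$ gives (4.1).

It remains to check adaptedness. The process $Z$ is adapted to the completed filtration of $W$. So are the Picard iterates for (3.4), and hence so are $\xi_n$, $k_n$ and their limits $X$ and $K$. For $K$ we use that weak and strong measurability agree, $H$ being separable. Finally, since $K$ is continuous,
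$$
L_t=\sup_m\sum_{i=1}^{2^m}\bigl|K_{it2^{-m}}-K_{(i-1)t2^{-m}}\bigr|,
$$
so $L$ is adapted too. Uniqueness is Theorem 4.4. $\square$

**Remark 4.6.** Theorem 5.12 of [12] asserts strong existence and pathwise uniqueness for $x$ in a Borel set $M$ which the solution never leaves and which satisfies $\mu(M\cap\Gamma)=\mu(\Gamma)$, where $\mu=N(0,\frac12A^{-1})$. Theorem 4.5 gives this with $M=\Gamma$.

**Remark 4.7.** The differentiability of $g$ served only to identify the direction of reflection. Under Hypothesis 3.1 alone, the same proofs give a unique continuous adapted pair $(X,K)$ such that $X$ stays in $\Gamma$, $K$ is locally of bounded variation with $K_0=0$, $\nu_K\in N_\Gamma(X)$ holds $dV_K$-a.e., and (4.1) holds with $\langle l,K_t\rangle$ in place of the $dL$-integral.
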